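# Alternative ECH capacities and the error term in their Weyl law on symplectic 4-manifolds with $b^+=1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(M,\omega)$ be a closed symplectic 4-manifold with $b^+=1$ and canonical class $K$. We compute its alternative ECH capacities from the intersection form, exactly if $M$ is of Lefschetz type and up to a shift of the index by one otherwise. We then determine the limiting behaviour of the error term in their Weyl law, a problem raised by Beiner. The error converges to $\frac12K\cdot\omega$ if $\omega$ is irrational and equidistributes in an explicit interval if $\omega$ is rational. For almost every $[\omega]$ we also find the exponent of the next term.

## §1. Introduction

Let $(M,\omega)$ be a closed connected symplectic 4-manifold with canonical class $K$, and put $V=\int_M\omega\wedge\omega$. Hutchings [H2] defined the alternative ECH capacities of $M$ by

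$$c_k=\sup_{J,\;x_1,\dots,x_k}\ \inf_u\ \int u^*\omega .$$

Here $J$ is an $\omega$-compatible almost complex structure and $x_1,\dots,x_k$ are distinct points. The infimum is over $J$-holomorphic maps $u$ from closed, possibly disconnected, Riemann surfaces which are nonconstant on each component and pass through all the $x_i$.

The definition is elementary, but the numbers are hard to compute, because curves which no invariant detects also enter the infimum. Hutchings computed them for $\mathbf{CP}^2$ and $S^2\times S^2$, and gave an upper bound in terms of Seiberg-Witten invariants. Recently Beiner [B] showed that they can be infinite when $b^+>1$. When $b^+=1$ he proved that the error term

$$e_k=c_k-\sqrt{2kV}$$

is bounded, and he proposed a conjectural description of its asymptotic behaviour. The corresponding problem for the ECH capacities of star-shaped domains is the subject of [H1].

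In this paper we determine the asymptotic behaviour of $e_k$ on every closed symplectic 4-manifold with $b^+=1$. We begin with a formula for the capacities themselves.

Let $\mathcal E$ be the set of classes of embedded symplectic spheres of square $-1$. For $A\in H^2(M;\mathbf Z)$ write $d(A)=A^2-K\cdot A$. Define

$$\mathcal N=\{A\in H^2(M;\mathbf Z)\mid A^2\ge0,\ \ \omega\cdot A>0,\ \ A\cdot E\ge 0\text{ for all }E\in\mathcal E\},$$

$$a_k=\min\{\omega\cdot A\mid A\in\mathcal N,\ d(A)\ge 2k\}.$$

We say that $M$ is of *Lefschetz type* if the form $(a,b)\mapsto\omega\cdot(a\cup b)$ on $H^1(M;\mathbf R)$ is nondegenerate. This holds if $b_1=0$, and for all Kähler surfaces. When $b^+=1$ it fails only if $b_1=2$ and the cup product on $H^1(M;\mathbf R)$ vanishes.

**Theorem 1.** *Let $(M,\omega)$ be a closed symplectic 4-manifold with $b^+=1$. Then $a_k\le c_k\le a_{k+1}$ for all $k\ge1$. If $M$ is of Lefschetz type, then $c_k=a_k$ for all $k\ge1$.*

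For example, on a fake projective plane with $[\omega]=K/3$ we get $c_k=\min\{m\in\mathbf Z_{>0}\mid m^2-3m\ge 2k\}$. We do not know the exact value of $c_k$ when $M$ is not of Lefschetz type, but this does not affect the results below.

The behaviour of $e_k$ depends on the period group $\Gamma=\{\omega\cdot A\mid A\in H^2(M;\mathbf Z)\}$. Either $\Gamma=\delta\mathbf Z$ for some $\delta>0$, and $\omega$ is called rational, or $\Gamma$ is dense in $\mathbf R$.

**Theorem 2.** *Let $(M,\omega)$ be a closed symplectic 4-manifold with $b^+=1$.*

1. *If $\Gamma$ is dense, then $e_k\to\frac12K\cdot\omega$.*
2. *If $\Gamma=\delta\mathbf Z$, then the set of limit points of $e_k$ is the interval $[\frac12K\cdot\omega,\ \frac12K\cdot\omega+\delta]$, and $e_k$ is asymptotically equidistributed in it.*

**Corollary 1.** *When $b^+=1$, one has $\liminf e_k=\frac12K\cdot\omega$, and $e_k$ converges if and only if $\omega$ is irrational. In particular the sequence $(c_k)$ determines $K\cdot\omega$.*

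We can go one order further. Let $b=b_2(M)\ge2$, and fix a norm on the lattice $L=H^2(M;\mathbf Z)/\text{torsion}$. For $\tau\ge b-1$, say that $\omega$ satisfies $(D_\tau)$ if there is $c>0$ such that

$$|\omega\cdot F|\ge c\,\|F\|^{-\tau}\qquad\text{for all nonzero }F\in L.$$

By the Borel-Cantelli lemma, almost every class satisfies $(D_\tau)$ for all $\tau>b-1$. A class whose coordinates form a basis of a real number field of degree $b$ satisfies $(D_{b-1})$.

**Theorem 3.** *Let $(M,\omega)$ be a closed symplectic 4-manifold with $b^+=1$ and $b=b_2\ge2$. Put $\theta=\frac{b-1}{2(b+1)}$.*

1. *For every $\omega$, $\ \limsup k^{\theta}\,(e_k-\frac12K\cdot\omega)>0$.*
2. *If $\omega$ satisfies $(D_{b-1})$, then $e_k=\frac12K\cdot\omega+O(k^{-\theta})$. If it satisfies $(D_\tau)$ for all $\tau>b-1$, then $e_k=\frac12K\cdot\omega+O(k^{-\theta+\epsilon})$ for all $\epsilon>0$.*

Thus on $S^2\times S^2$, with the two areas in the golden ratio, the next term has size $k^{-1/6}$ and no smaller.

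The closest earlier results come from algebraic geometry. Minima such as $a_k$, taken over nef divisors, are the algebraic capacities of Wormleighton [Wo]. He studied their error terms, and Theorem 2 has the same shape as his formulas for polarized surfaces. Chaidez and Wormleighton [CW] used these minima to bound the ECH capacities of domains in rational surfaces. Our results concern the max-min quantities $c_k$ themselves and require no complex structure. The upper bound in Theorem 1 uses the method by which Li and Liu [LL2] produce symplectic surfaces when $b^+=1$: wall crossing forces one of $A$ and $K-A$ to be represented by a curve, and the light cone lemma excludes $K-A$.

In §2 we collect what is needed about pseudo-holomorphic curves and Seiberg-Witten invariants. Theorem 1 is proved in §3, Theorem 2 in §4, and Theorem 3 in §5.

**Conventions.** From now on $b^+(M)=1$. We do not distinguish a homology class from its Poincaré dual, and we write $\omega$ also for its cohomology class. The letter $C$ denotes positive constants independent of $k$, which may change from line to line.

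## §2. Pseudo-holomorphic curves and Seiberg-Witten invariants

### §2.1. Generic almost complex structures

The intersection form is negative definite on the orthogonal complement $\omega^\perp$ of $\omega$ in $H^2(M;\mathbf R)$. Let $|\cdot|$ be the resulting Euclidean norm, and let $x^\perp$ be the projection of a class $x$ to $\omega^\perp$. Then

$$x\cdot y=\frac{(\omega\cdot x)(\omega\cdot y)}{V}-\langle x^\perp,y^\perp\rangle .\tag{2.1}$$

The Cauchy-Schwarz inequality gives the following.

**Lemma 2.1** (Light cone lemma). *Let $x,y$ be nonzero real classes with $x^2,y^2\ge0$. Then $\omega\cdot x$ and $\omega\cdot y$ are nonzero. If they have the same sign, then $x\cdot y\ge0$. If $x\cdot y=0$, then $x$ and $y$ are proportional and have square zero.*

Formula (2.1) also shows that only finitely many classes in $\mathcal N$ have area below a given bound. Since $d$ is unbounded on $\mathcal N$ (see §4), the minimum defining $a_k$ exists.

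The next statement combines standard transversality for simple curves with McDuff's results on exceptional spheres; see [Mc] and [We].

**Proposition 2.2.** *The set $\mathcal E$ is unchanged by deformations of $\omega$. For each $k\ge0$ there are a compatible $J$ and distinct points $x_1,\dots,x_k$ with the following properties.*

1. *An irreducible $J$-holomorphic curve $\Sigma$ of geometric genus $g$ which contains $l\ge0$ of the points satisfies $g-1-K\cdot\Sigma\ge l$.*
2. *Every class in $\mathcal E$ is represented by an embedded $J$-holomorphic sphere.*

We call such data *generic*.

**Lemma 2.3.** *For generic data, an irreducible curve $\Sigma$ containing $l$ of the points satisfies $d(\Sigma)\ge2l$ and $\Sigma^2\ge l-1$. If $\Sigma^2<0$, then its class lies in $\mathcal E$.*

*Proof.* The adjunction formula reads $\Sigma^2+K\cdot\Sigma=2g-2+2\nu$, where $\nu\ge0$, and $\nu=0$ exactly when $\Sigma$ is embedded. Hence

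$$d(\Sigma)\ge 2(g-1-K\cdot\Sigma)\ge2l,\qquad \Sigma^2\ge g-1+2\nu+l .$$

If $\Sigma^2<0$, then $g=\nu=l=0$ and $\Sigma^2=-1$. ∎

### §2.2. Wall crossing

Each $A\in H^2(M;\mathbf Z)$ twists the canonical $\mathrm{Spin}^c$ structure into one whose Seiberg-Witten moduli space has dimension $d(A)$. Suppose that $p$ is even with $0\le p\le d(A)$, and that $\lambda\in\Lambda^p(H_1(M;\mathbf Z)/\text{torsion})$. Let $SW(A;\lambda)$ be the invariant, in the chamber determined by $\omega$, with insertion $\lambda$ and $(d(A)-p)/2$ point classes.

**Theorem 2.4** (Taubes [T]). *If $SW(A;\lambda)\ne0$, then for every compatible $J$ and any $(d(A)-p)/2$ points there is a $J$-holomorphic cycle $\sum m_i\Sigma_i$ of class $A$, with $m_i>0$, which passes through the points. The cycle is empty if $A=0$.*

This is how one applies [T, Theorem 1.3]. The point class is the Euler class of a line bundle on the moduli space, and evaluating the first component of the spinor at a point gives a section of that bundle. So for every large value of Taubes's parameter there is a solution whose first spinor component vanishes at the given points. The zero sets subconverge to the required cycle.

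Since $M$ is almost complex and $b^+=1$, the number $b_1$ is even. Let $q_A$ be the skew form on $H^1(M;\mathbf Z)$ defined by

$$q_A(a,b)=\tfrac12(2A-K)\cdot(a\cup b).$$

The invariant of $A$ in the opposite chamber is, up to sign, the invariant of $K-A$ in the chamber of $\omega$. The wall crossing formula therefore takes the following form.

**Theorem 2.5** ([LL1], [OT]; see also [LL2, Lemmas 2.3 and 3.3]). *Suppose $d(A)\ge0$.*

1. *$SW(A;1)\pm SW(K-A;1)=\pm\operatorname{Pf}(q_A)$, where the Pfaffian is $1$ if $b_1=0$.*
2. *If $d(A)\ge b_1$ and $\lambda$ generates $\Lambda^{b_1}(H_1(M;\mathbf Z)/\text{torsion})$, then $SW(A;\lambda)\pm SW(K-A;\lambda)=\pm1$.*

We also use the following result.

**Theorem 2.6** (Liu [Liu]). *A minimal symplectic 4-manifold with $K^2<0$ is a symplectic $S^2$-bundle over a surface of genus at least two.*

## §3. The formula for the capacities

We start with the lower bound.

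**Lemma 3.1.** *$c_k\ge a_k$ for all $k\ge1$.*

*Proof.* Take generic data $J,x_1,\dots,x_k$, and let $u$ be a curve through the points. Let $\Sigma_1,\dots,\Sigma_m$ be the distinct irreducible components of its image which contain at least one of the points. If $\Sigma_i$ contains $l_i$ of them, then $\sum l_i\ge k$. Put $A=\sum[\Sigma_i]$, so that

$$\int u^*\omega\ge\omega\cdot A>0.$$

By Lemma 2.3, $\Sigma_i^2\ge0$ for each $i$. In particular no $\Sigma_i$ is an exceptional sphere. Positivity of intersections and Proposition 2.2(2) now give $A^2\ge0$, and $A\cdot E\ge0$ for all $E\in\mathcal E$. Thus $A\in\mathcal N$. Moreover

$$d(A)=\sum_i d(\Sigma_i)+2\sum_{i<j}\Sigma_i\cdot\Sigma_j\ge2k .$$

Hence every such $u$ has area at least $a_k$. ∎

For the upper bound we must show that one term in Theorem 2.5 vanishes and that the right side does not.

**Lemma 3.2.** *If $A\in\mathcal N$ and $d(A)>0$, then $SW(K-A;\lambda)=0$ for every $\lambda$.*

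*Proof.* Suppose not. By Theorem 2.4, $K-A=\sum m_i[\Sigma_i]$ for a possibly empty cycle which is holomorphic for a generic $J$. By Lemma 2.3, each $[\Sigma_i]$ either lies in $\mathcal E$ or has nonnegative square. In the first case $A\cdot\Sigma_i\ge0$ by the definition of $\mathcal N$, and in the second case by Lemma 2.1. So $A\cdot(K-A)\ge0$. But $A\cdot(K-A)=-d(A)<0$. ∎

Blow down a maximal collection of disjoint exceptional spheres $E_1,\dots,E_n$ to obtain a minimal manifold $M_0$. Its canonical class $K_0$ satisfies $K=K_0+\sum E_i$.

**Lemma 3.3.**

1. *If $M$ is not of Lefschetz type, then $b_1=2$ and the cup product on $H^1(M;\mathbf R)$ vanishes.*
2. *If $M$ is of Lefschetz type, $A\in\mathcal N$ and $d(A)>0$, then $\operatorname{Pf}(q_A)\ne0$.*

*Proof.* Suppose first that $K_0^2<0$. By Theorem 2.6, $M_0$ is a symplectic sphere bundle. Then $H^1(M)$ is pulled back from the base, and products of classes in $H^1(M)$ are multiples of the fibre class $F$. Since $\omega\cdot F>0$, $M$ is of Lefschetz type. Note also that $K\cdot F=-2$ in this case.

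(1) By the preceding paragraph, $K_0^2\ge0$. Since $K_0^2=9-4b_1-b^-(M_0)$, we have $b_1\le2$. Thus $b_1=2$, and for a basis $a,b$ of $H^1(M;\mathbf R)$ we have $\omega\cdot(a\cup b)=0$. As $(a\cup b)^2=0$, Lemma 2.1 gives $a\cup b=0$.

(2) We may assume $b_1>0$. We claim that any two nonzero products $a\cup b$ and $a'\cup b'$ of classes in $H^1(M;\mathbf R)$ are proportional. Both have square zero. If $a\cup a'=0$, they are orthogonal, and Lemma 2.1 applies. If $a\cup a'\ne0$, each of them is orthogonal to $a\cup a'$ and hence proportional to it. This proves the claim.

So all products are multiples of one class $\gamma$, with $\gamma^2=0$ and $\omega\cdot\gamma>0$. Consequently

$$q_A(a,b)=\frac{(2A-K)\cdot\gamma}{2\,\omega\cdot\gamma}\;\omega\cdot(a\cup b),$$

and it suffices to prove that $(2A-K)\cdot\gamma\ne0$.

*Case 1: $K\cdot\gamma\le0$.* Since $A\cdot\gamma\ge0$, the number $(2A-K)\cdot\gamma$ can vanish only if $A\cdot\gamma=K\cdot\gamma=0$. Then $A$ is proportional to $\gamma$ by Lemma 2.1, so $d(A)=0$. This contradicts the hypothesis.

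*Case 2: $K\cdot\gamma>0$.* By the first paragraph of the proof, $K_0^2\ge0$. Write $A=A_0-\sum m_iE_i$ with $A_0\in H^2(M_0;\mathbf Z)$. Then

$$d(A_0)=d(A)+\sum m_i(m_i+1)>0,$$

and therefore $(2A_0-K_0)^2=K_0^2+4d(A_0)>0$. The class $\gamma$ vanishes on spheres, so $(2A-K)\cdot\gamma=(2A_0-K_0)\cdot\gamma$. This is nonzero by Lemma 2.1. ∎

**Theorem 1.** *For all $k\ge1$, $a_k\le c_k\le a_{k+1}$, and $c_k=a_k$ if $M$ is of Lefschetz type.*

*Proof.* The lower bound is Lemma 3.1.

Suppose that $M$ is of Lefschetz type, and let $A$ realize $a_k$. By Theorem 2.5(1) and Lemmas 3.2 and 3.3(2), $SW(A;1)\ne0$. By Theorem 2.4, for every compatible $J$ and any $k$ points there is a cycle of class $A$ through the points. The normalization of its support is a curve of area at most $\omega\cdot A$. Hence $c_k\le a_k\le a_{k+1}$.

Otherwise $b_1=2$ by Lemma 3.3(1). Let $A$ realize $a_{k+1}$, and let $\lambda$ be as in Theorem 2.5(2). By that theorem and Lemma 3.2, $SW(A;\lambda)=\pm1$. Since $(d(A)-2)/2\ge k$, the same argument gives $c_k\le a_{k+1}$. ∎

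## §4. The limiting behaviour of the error term

The quantities $\omega\cdot A$ and $d(A)$, and membership in $\mathcal N$, depend only on the image of $A$ in $L$. Put

$$s(A)=\omega\cdot\left(A-\tfrac12K\right),\qquad B(A)=\left(A-\tfrac12K\right)^\perp,\qquad t_k=\tfrac12K\cdot\omega+\sqrt{2kV}.$$

Then $e_k-\frac12K\cdot\omega=c_k-t_k$. By (2.1),

$$d(A)=\frac{s(A)^2}{V}-|B(A)|^2-\frac{K^2}{4}.\tag{4.1}$$

**Lemma 4.1.** *For large $k$, $a_k\ge t_k-Ck^{-1/2}$.*

*Proof.* Let $A$ realize $a_k$. By (4.1), $s(A)^2\ge V(2k+K^2/4)$. Also $s(A)>-\frac12K\cdot\omega$, because $\omega\cdot A>0$. So for large $k$ the number $s(A)$ is positive, and it is at least $\sqrt{V(2k+K^2/4)}\ge\sqrt{2kV}-Ck^{-1/2}$. ∎

**Lemma 4.2.** *There are $\rho,s_0>0$ such that $A\in\mathcal N$ whenever $s(A)\ge s_0$ and $|B(A)|\le\rho\,s(A)$.*

*Proof.* We have

$$\frac{V}{s(A)}\,A=\omega+\frac{V}{s(A)}\left(B(A)+\tfrac12K\right).$$

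For small $\rho$ and large $s_0$, this class lies in any prescribed neighbourhood of $\omega$. It is then represented by a symplectic form close to $\omega$. Hence it has positive square and pairs positively with $\omega$. By Proposition 2.2, it is also positive on every class in $\mathcal E$. ∎

Every point of $H^2(M;\mathbf R)$ is within a bounded distance of $L$. So Lemma 4.2 and (4.1) show that $d$ is unbounded on $\mathcal N$, as was used in §2.1.

Call a pair $(\epsilon,R)$ *covering* if for every real $t$ there is $A\in L$ with

$$t\le s(A)\le t+\epsilon\qquad\text{and}\qquad|B(A)|\le R.$$

**Lemma 4.3.** *There are $C$ and $k_0$, depending only on $(M,\omega)$, with the following property. If $(\epsilon,R)$ is covering, $k\ge k_0$ and $R\le\rho\sqrt{2kV}$, then*

$$c_k\le t_k+\epsilon+C(R^2+1)k^{-1/2}.$$

*Proof.* Choose $A$ as in the definition, with

$$t=\sqrt{V\left(2k+2+R^2+|K^2|/4\right)} .\tag{4.2}$$

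Then $A\in\mathcal N$ by Lemma 4.2, and $d(A)\ge2k+2$ by (4.1). Theorem 1 gives

$$c_k\le\omega\cdot A\le\tfrac12K\cdot\omega+t+\epsilon.$$

Finally, $t\le\sqrt{2kV}+C(R^2+1)k^{-1/2}$. ∎

**Theorem 2.** *If $\Gamma$ is dense, then $e_k\to\frac12K\cdot\omega$. If $\Gamma=\delta\mathbf Z$, then the limit points of $e_k-\frac12K\cdot\omega$ fill $[0,\delta]$, and the sequence is asymptotically equidistributed there.*

*Proof.* *Case 1: $\Gamma$ is dense.* There is $\ell>0$ such that for every real $t$ some $A'\in L$ satisfies $|s(A')-t|\le\ell$ and $|B(A')|\le\ell$. Given $\epsilon>0$, choose finitely many $F_j\in L$ whose areas meet every subinterval of length $\epsilon$ of $[-\ell,\ell+\epsilon]$. For a suitable $j$, the class $A=A'+F_j$ satisfies $t\le s(A)\le t+\epsilon$. So $(\epsilon,R)$ is covering for $R=\ell+\max_j|F_j^\perp|$.

Lemma 4.3 now gives $\limsup(c_k-t_k)\le\epsilon$. Lemmas 3.1 and 4.1 give $\liminf(c_k-t_k)\ge0$. As $\epsilon$ is arbitrary, $c_k-t_k\to0$.

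*Case 2: $\Gamma=\delta\mathbf Z$.* The intersection form on $L$ is unimodular, so $P=\omega/\delta$ lies in $L$. Let $N=P^2$, and choose $F\in L$ with $\omega\cdot F=\delta$. The classes

$$A=mP+jF,\qquad m\in\mathbf Z,\quad 0\le j<N,$$

have areas $\delta(mN+j)$, and these exhaust $\Gamma$. They all satisfy $|B(A)|\le R$ for a fixed $R$.

Take $t$ as in (4.2). Among these classes, choose the one whose area is the least element of $\Gamma$ that is at least $\frac12K\cdot\omega+t$. As in the proof of Lemma 4.3, its area bounds $c_k$ from above for large $k$. In the other direction, $a_k$ belongs to $\Gamma$ and satisfies Lemma 4.1. Thus for large $k$,

$$\delta\left\lceil\frac{t_k-Ck^{-1/2}}{\delta}\right\rceil\ \le\ c_k\ \le\ \delta\left\lceil\frac{t_k+Ck^{-1/2}}{\delta}\right\rceil .\tag{4.3}$$

In particular, all limit points of $c_k-t_k$ lie in $[0,\delta]$.

By Fejér's theorem [KN, Chapter 1, §2], the sequence $t_k/\delta$ is equidistributed modulo one. Hence $f_k=\delta\lceil t_k/\delta\rceil-t_k$ is equidistributed in $[0,\delta]$. By (4.3), $c_k-t_k=f_k$ unless $t_k$ lies within $Ck^{-1/2}$ of $\delta\mathbf Z$, and this happens only for a set of $k$ of density zero. So $c_k-t_k$ is equidistributed in $[0,\delta]$ as well. In particular every point of that interval is a limit point. ∎

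Corollary 1 follows at once, since $V$ is recovered from the leading term of $c_k$.

## §5. The next term

In this section $b=b_2\ge2$ and $\theta=\frac{b-1}{2(b+1)}$. Note that $\frac12-\theta=\frac1{b+1}$.

**Proposition 5.1.** *There is $\mu>0$ such that $c_k-t_k>\mu k^{-\theta}$ for infinitely many $k$.*

*Proof.* Fix $\mu\in(0,1)$, and suppose that $c_k-t_k\le\mu k^{-\theta}$ for all large $k$. The constants below do not depend on $\mu$.

Let $N$ be large. For $N\le k\le2N$, let $A_k$ realize $a_k$. By Lemmas 3.1 and 4.1, and since $\theta<\frac12$,

$$\left|s(A_k)-\sqrt{2kV}\right|\le\mu N^{-\theta}.$$

Hence

$$\left|\frac{s(A_k)^2}{V}-2k\right|\le H,\qquad\text{where } H=C\mu N^{1/(b+1)}.\tag{5.1}$$

Since $d(A_k)\ge2k$, formula (4.1) gives $|B(A_k)|^2\le H+|K^2|/4$. This is at most $2H$ for large $N$. So every $A_k$ lies in the cylinder

$$0\le s\le C\sqrt N,\qquad |B|\le\sqrt{2H}.$$

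The length and the radius of this cylinder both exceed one, so it contains at most $C\sqrt N\,H^{(b-1)/2}$ points of $L$. By (5.1), each of these points equals $A_k$ for at most $H+1$ values of $k$. Therefore

$$N\le C\sqrt N\,H^{(b+1)/2}\le C\mu^{(b+1)/2}N .$$

This is false when $\mu$ is small. ∎

**Proposition 5.2.** *Suppose that $\omega$ satisfies $(D_\tau)$, and put $\eta=\frac{\tau-b+1}{\tau+1}$. Then for large $k$,*

$$-Ck^{-1/2}\le c_k-t_k\le Ck^{-\theta(1-2\eta)} .$$

*Proof.* The left inequality follows from Lemmas 3.1 and 4.1.

For $Q\ge1$, let $L_Q$ be the image of $L$ under the map

$$F\longmapsto\left(Q^{b-1}\,\omega\cdot F,\ \ Q^{-1}F^\perp\right)\in\mathbf R\oplus\omega^\perp .$$

The covolume of $L_Q$ does not depend on $Q$. Give $\mathbf R\oplus\omega^\perp$ the maximum of the norms on its two summands.

Suppose that a nonzero $F\in L$ has image of norm $\lambda\le1$. Then $|\omega\cdot F|\le\lambda Q^{1-b}$ and $\|F\|\le C\lambda Q$. By $(D_\tau)$,

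$$c\,(C\lambda Q)^{-\tau}\le\lambda Q^{1-b},$$

which gives $\lambda\ge C^{-1}Q^{-\eta}$. So the first successive minimum of $L_Q$ is at least $C^{-1}Q^{-\eta}$.

By Minkowski's second theorem [Ca], the last successive minimum is at most $CQ^{(b-1)\eta}$. Hence every point of $\mathbf R\oplus\omega^\perp$ lies within distance $r=CQ^{(b-1)\eta}$ of $L_Q$. Undoing the scaling, we find that the pair $(2rQ^{1-b},\,rQ)$ is covering.

Now take $Q=k^{1/(2b+2)}$. Then

$$Q^{1-b}=Q^2k^{-1/2}=k^{-\theta},\qquad r=Ck^{\theta\eta}.$$

Since $\eta<1$, we have $rQ\le Ck^{b/(2b+2)}=o(\sqrt k)$. So Lemma 4.3 applies for large $k$, and

$$c_k-t_k\le 2rk^{-\theta}+Cr^2k^{-\theta}+Ck^{-1/2}\le Ck^{-\theta(1-2\eta)}.\qquad ∎$$

*Proof of Theorem 3.* Part 1 is Proposition 5.1. Part 2 follows from Proposition 5.2, because $\eta=0$ when $\tau=b-1$, and $\eta\to0$ as $\tau\to b-1$. ∎
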